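\documentclass[12pt]{article}
\usepackage{amsthm}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{a4}
\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{proposition}[theorem]{Proposition}

\title{Sparse $2$-edge-connected spanning subgraphs of cubic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every $3$-edge-connected cubic $n$-vertex graph has a $2$-edge-connected spanning subgraph with at most $11n/10$ edges, and that such a subgraph can be found in polynomial time. The bound improves the previous bound of $7n/6$ and is attained by infinitely many graphs. It follows that the integrality gap of the cut relaxation on this class is exactly $11/10$. We also obtain the tight bound $(7n-8)/6$ for simple $2$-connected cubic graphs with $n\ge 20$.
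\end{abstract}

\section{Introduction}

The $2$-edge-connected spanning subgraph problem (2ECSS) is a basic problem of network design. Given a graph, the task is to keep as few edges as possible so that the graph stays connected after the failure of any one edge. An $n$-vertex graph has a solution with $n$ edges if and only if it is Hamiltonian, so the problem is NP-hard even for $3$-edge-connected cubic graphs. Its standard lower bound is the \emph{cut relaxation}, which minimizes the total weight of a vector in $[0,1]^{E}$ giving weight at least two to every edge-cut. Seb\H{o} and Vygen~\cite{SV} bounded the integrality gap of this relaxation by $4/3$, and Bosch-Calvo et al.~\cite{BC} designed a $5/4$-approximation algorithm for the problem.

Cubic graphs have received particular attention. For bridgeless subcubic graphs, Boyd, Fu and Sun~\cite{BFS} gave a $5/4$-approximation algorithm and bounded the integrality gap by $5/4$. For $3$-edge-connected cubic graphs, the value of the relaxation is exactly $n$, as the all-$2/3$ vector shows. Determining the integrality gap on this class therefore amounts to an extremal question: how many edges may be needed? Huh~\cite{Huh} found solutions with at most $5n/4$ edges, and Boyd, Iwata and Takazawa~\cite{BIT} with at most $6n/5$ edges. Takazawa~\cite{Tak} reached $7n/6$ for bipartite graphs. The best bound that we know of for the whole class is $7n/6$, due to Legault~\cite{Leg}, whose proof does not give a polynomial-time algorithm. On the other hand, the Petersen graph needs $11$ edges. We show that the Petersen graph gives the right constant.

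\begin{theorem}\label{thm-main}
There is a polynomial-time algorithm that, given a $3$-edge-connected graph $G$ and a set $W\subseteq E(G)$, finds a set $R\subseteq W$ such that $G\setminus R$ is $2$-edge-connected and
$$|R|\ge\frac{4}{15}\,|W|\;.$$
\end{theorem}

\begin{theorem}\label{thm-three}
Every $3$-edge-connected cubic $n$-vertex graph has a $2$-edge-connected spanning subgraph with at most $11n/10$ edges, which can be found in polynomial time. The integrality gap of the cut relaxation on these graphs is exactly $11/10$.
\end{theorem}

\begin{theorem}\label{thm-two}
Every simple $2$-connected cubic graph with $n\ge 20$ vertices has a $2$-edge-connected spanning subgraph with at most $(7n-8)/6$ edges, which can be found in polynomial time.
\end{theorem}

In particular, 2ECSS has an $11/10$-approximation algorithm on the first class and a $7/6$-approximation algorithm on the second. Each of the three bounds is attained by infinitely many graphs (Propositions~\ref{prop-pet} and~\ref{prop-diam}).

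Our approach comes from the work of Dvo\v r\'ak, Kr\'al' and Mohar~\cite{DKM} on graphic TSP. To prove a bound for cubic graphs, they move to subcubic graphs, add a term counting vertices of degree two, reduce the graph while controlling this potential, and finish by discharging. We apply this scheme to the subcubic graph formed by the edges that may still be deleted. In a typical step, deleting one edge uses up four such edges, which leads only to the fraction $1/4$. However, the step also creates vertices of degree two, and these make later steps cheaper. Counting them in the potential raises $1/4$ to $4/15$. The main difficulty is that this credit can be lost at $3$-edge-cuts, and we control the loss by discharging.

Several other ingredients have earlier sources. Gluing along $3$-edge-cuts goes back to Cornu\'ejols, Naddef and Pulleyblank~\cite{CNP}. Combining it with the deletion of an edge and the suppression of its ends is the method of Boyd and Legault~\cite{BL,Leg}. Our preference for vertices of small degree resembles the matching heuristic of Karp and Sipser~\cite{KS}. An induction with additive bonuses along chains of cuts was used by Wigal, Yoo and Yu~\cite{WYY} to prove the conjecture posed in~\cite{DKM}.

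Theorem~\ref{thm-main} is the case of weights $0$ and $1$ of the following statement. We do not prove it for general weights, where Legault's argument~\cite{Leg} gives $7/9$ in place of $11/15$.

\begin{conjecture}
Every $3$-edge-connected graph with non-negative edge weights has a $2$-edge-connected spanning subgraph carrying at most $11/15$ of the total weight.
\end{conjecture}

\section{Preliminaries}\label{sec-prelim}

Graphs may have parallel edges but no loops. For a set $X$ of vertices, $\delta(X)$ is the set of edges with exactly one end in $X$. This cut is \emph{trivial} if $X$ or its complement is a single vertex. In a cubic graph, $|\delta(X)|$ and $|X|$ have the same parity. We use the standard fact that each of $|\delta(X\cap Y)|+|\delta(X\cup Y)|$ and $|\delta(X\setminus Y)|+|\delta(Y\setminus X)|$ is at most $|\delta(X)|+|\delta(Y)|$.

A graph is \emph{prime} if it is cubic and $3$-edge-connected, it has at least four vertices, and all its $3$-edge-cuts are trivial. A \emph{fragment} of a prime $n$-vertex graph is a set $X$ with $|\delta(X)|=4$ and $4\le |X|\le n-4$.

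\begin{observation}\label{obs-prime}
Let $G$ be a prime $n$-vertex graph.
\begin{enumerate}
\item $G$ is simple, and $|\delta(X)|\ge4$ whenever $2\le|X|\le n-2$.
\item If $G$ contains a triangle, then $G=K_4$. If it contains $K_{2,3}$, then $G=K_{3,3}$.
\item If $X$ is a fragment, then $\delta(X)$ is a matching and $G[X]$ is $2$-edge-connected.
\end{enumerate}
\end{observation}

\begin{proof}
The first part is immediate. The second follows since at most three edges leave a triangle or a copy of $K_{2,3}$. If a vertex met two edges of $\delta(X)$, moving it to the other side would give a non-trivial cut with at most three edges. If $X$ split into $X_1$ and $X_2$ with at most one edge between them, then $|\delta(X_1)|+|\delta(X_2)|\le6$, which forces $|X|=2$.
\end{proof}

An \emph{instance} is a pair $(G,W)$, where $G$ is a $3$-edge-connected cubic graph and $W\subseteq E(G)$. The edges of $W$ are \emph{free} and the other edges are \emph{fixed}. A set $R$ of edges is \emph{removable} if $G\setminus R$ is $2$-edge-connected. Note that the edges of a removable set are pairwise disjoint. A \emph{$j$-vertex} is a vertex incident with exactly $j$ free edges, and $n_2(G,W)$ is the number of $2$-vertices.

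The next lemma splits an instance along a $3$-edge-cut so that each free edge stays free on exactly one side.

\begin{lemma}\label{lemma-glue}
Let $(G,W)$ be an instance, and let $G_1$ and $G_2$ be the two graphs obtained by contracting one side of a non-trivial $3$-edge-cut. Let $C$ be the set of free edges of the cut, and let $W_0$ be the set of the other free edges of $G_1$. Suppose that a removable set $R_L\subseteq W_0\cup L$ of $G_1$ is given for each $L\subseteq C$. Then one can choose $L\subseteq C$ so that every removable set $R'\subseteq W\setminus(W_0\cup L)$ of $G_2$ extends to a removable set $R\subseteq W$ of $G$ with $|R|\ge|R_L|+|R'|$.
\end{lemma}

\begin{proof}
Let $q$ be the largest number of edges of $W_0$ in one of the given sets. Let $L$ consist of the edges $e\in C$ such that no given set contains both $e$ and $q$ edges of $W_0$. Then $|R_L|\le q$. The set $R'$ contains at most one edge of the cut, and this edge is not in $L$. Hence $G_1$ has a removable set $R''$ that contains $q$ edges of $W_0$ and agrees with $R'$ on the cut; it is one of the given sets or a subset of one.

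Let $R=R'\cup R''$, so $|R|=q+|R'|$. A $2$-edge-connected subcubic graph has no cut-vertex, so both sides of the cut induce connected subgraphs of $G\setminus R$. A cut of $G\setminus R$ splitting both sides therefore has at least two edges. Every other cut is a cut of $G_1\setminus R''$ or of $G_2\setminus R'$.
\end{proof}

We now define the potential. An instance $(G,W)$ with $G$ prime is \emph{empty} if $W=\emptyset$, and \emph{full} if $W=E(G)$ and $G$ has at least eight vertices. It is a \emph{triangle} if $W$ is the edge set of a triangle, and a \emph{claw} if $W$ consists of the three edges at one vertex. Its \emph{bonus} $\kappa(G,W)$ is given by the first applicable line:
$$\kappa(G,W)=\begin{cases}
0 & \text{if it is empty or full,}\\
3 & \text{if it is a triangle,}\\
6 & \text{if it is a claw or has no $1$-vertex,}\\
10 & \text{if $|W|\ge7$ and no two $3$-vertices are adjacent,}\\
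8 & \text{otherwise.}
\end{cases}$$
We set
$$\tau(G,W)=8|W|+n_2(G,W)+\kappa(G,W)\;.$$
Most of the paper is devoted to the following theorem.

\begin{theorem}\label{thm-prime}
There is a polynomial-time algorithm that, given an instance $(G,W)$ with $G$ prime, finds a removable set $R\subseteq W$ with $30|R|\ge\tau(G,W)$.
\end{theorem}

Such an instance is \emph{basic} if $G=K_4$, if it is empty or a claw, or if $W$ is the edge set of a copy of $K_{2,3}$ or $K_{3,3}$.

\begin{observation}\label{obs-basic}
Theorem~\ref{thm-prime} holds for basic instances.
\end{observation}

\begin{proof}
In a prime graph, any single edge and any two disjoint edges form a removable set. If no two free edges are disjoint, then $W$ is empty, an edge, a path with two edges, a claw or a triangle, and $\tau$ is $0$, $16$, $25$, $30$ or $30$, respectively. If $W$ is the edge set of $K_{3,3}$, then $\tau=78$ and we remove the three edges outside a Hamilton cycle. In the remaining cases $\tau\le 57$ and two edges suffice.
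\end{proof}

\section{Reductions}\label{sec-redu}

Throughout this section, $(G,W)$ is a non-basic instance with $G$ prime. In particular, $G$ is triangle-free. The term $j$-vertex refers to $(G,W)$ unless another graph is named.

\subsection{Deleting an edge}

Let $f=uw$ be a free edge. Let $v$ and $x$ be the other neighbors of $u$, and let $y_1$ and $y_2$ be the other neighbors of $w$; these four vertices are distinct. Let $G'$ be obtained by deleting $f$ and suppressing $w$ and $u$, which creates the edges $h=y_1y_2$ and $h'=vx$. Let $W'$ consist of the free edges of $G$ incident with neither $u$ nor $w$. So $h$ and $h'$ are fixed in $(G',W')$. If $R\subseteq W'$ is removable in $G'$, then $R\cup\{f\}$ is removable in $G$. We use this notation whenever an edge $f=uw$ has been chosen.

The \emph{gain} of $f$ is
$$g(f)=30+\bigl(8|W'|+n_2(G',W')\bigr)-\bigl(8|W|+n_2(G,W)\bigr)\;.$$
The quantity $8|W|+n_2(G,W)$ is a sum over the vertices, to which a $0$-, $1$-, $2$- or $3$-vertex contributes $0$, $4$, $9$ or $12$, respectively. This gives the following values.
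\begin{itemize}
\item[(G1)] Let $u$ be a $1$-vertex. If $w$ is not a $3$-vertex, then $g(f)\ge12$. If $w$ is a $3$-vertex and exactly $p$ of $y_1,y_2$ are $3$-vertices, then $g(f)\ge4+2p$.
\item[(G2)] If $u$ and $w$ are $2$-vertices, then $g(f)\ge2$.
\item[(G3)] Let $u$ be a $2$-vertex whose free edges $uw$ and $ux$ lead to $3$-vertices. If $p$ of $y_1,y_2$ are $2$-vertices and the other $2-p$ are $3$-vertices, then $g(f)=-2p$.
\item[(G4)] If $W=E(G)$, then $g(f)=-6$.
\end{itemize}

\begin{lemma}\label{lemma-chain}
The graph $G'$ is $3$-edge-connected. Its non-trivial $3$-edge-cuts are $\delta(Y_1),\ldots,\delta(Y_{k-1})$ for some $k\ge1$ and $Y_1\subset\cdots\subset Y_{k-1}$, where $y_1,y_2\in Y_1$ and $v,x\notin Y_{k-1}$. The sets $Y_i\cup\{w\}$ are exactly the fragments of $G$ that contain $w$ but not $u$.
\end{lemma}

\begin{proof}
Take a cut of $G'$ with at most three edges and at least two vertices on each side. Put $u$ and $w$ back so that each subdivided edge crosses the cut at most once. The resulting cut of $G$ has at least four edges. So the original cut has exactly three edges, and it is impossible to put $u$ and $w$ on the same side. This means that $h$ lies inside one side and $h'$ inside the other.

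Let $Y$ and $Y'$ be the sides containing $h$ of two such cuts, and suppose that they are not nested. Since $|Y|$ and $|Y'|$ are odd, either $Y\cap Y'$ and $V(G')\setminus(Y\cup Y')$, or $Y\setminus Y'$ and $Y'\setminus Y$, are two non-empty sets of even size. Each has at least four edges leaving it, but together they have at most six, a contradiction. The last claim follows since the cut of a fragment is a matching.
\end{proof}

Put $Y_0=\emptyset$ and $Y_k=V(G')$. The \emph{piece} $Q_i$ is obtained from $G'$ by contracting each of the sets $Y_{i-1}$ and $V(G')\setminus Y_i$, if non-empty, to a single \emph{virtual} vertex. The other vertices of $Q_i$ are \emph{real}. We picture $Q_1,\ldots,Q_k$ from left to right. Every piece is prime, and hence simple. An edge of a piece is \emph{inner} if both its ends are real, and it \emph{passes through} the piece if both its ends are virtual. At most one edge passes through a piece. Every real vertex is incident with an inner edge, and in $Q_1$ and $Q_k$ with at least two.

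An \emph{assignment} is a partition of $W'$ into sets $W_i\subseteq E(Q_i)$, $i=1,\ldots,k$. We say that $Q_i$ \emph{owns} the edges of $W_i$, and we identify $Q_i$ with the instance $(Q_i,W_i)$. A piece necessarily owns its inner free edges. Neither $Q_1$ nor $Q_k$ is full, because of $h$ and $h'$. A vertex that is a $3$-vertex of $G$ and survives in $G'$ has an inner free edge, so it lies in a non-empty piece.

We call $f$ a \emph{reduction} if every assignment satisfies
\begin{equation}\label{eq-redu}
30+\sum_{i=1}^k\tau(Q_i,W_i)\ge\tau(G,W)\;.
\end{equation}
Our aim is to find a reduction in every non-basic instance.

\subsection{Discharging}

Fix $f$ and an assignment. A \emph{loser} is a $2$-vertex of $G'$ that is not a $2$-vertex of its piece. A \emph{new} vertex is a $2$-vertex of a piece that is not a $2$-vertex of $G'$; it may be virtual. A \emph{slot} of a piece is a pair consisting of a virtual vertex and an edge incident with it. Each loser $z$ charges one slot as follows.
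\begin{itemize}
\item[(R1)] If $z$ lies in a non-empty piece, it has a free edge that this piece does not own. It charges the slot of the piece given by this edge.
\item[(R2)] If $z$ lies in an empty piece, one of its free edges is owned by a piece to the left and the other by a piece to the right. Let $Q$ and $Q'$ be the nearest non-empty pieces to the left and to the right. The two edges give a slot of $Q$ and a slot of $Q'$, each facing $z$. The vertex $z$ charges the slot of $Q'$, unless $Q'$ is full, in which case it charges the slot of $Q$.
\end{itemize}
The assignment is \emph{blocked} if both $Q$ and $Q'$ are full in some application of (R2). In an unblocked assignment, empty and full pieces are never charged.

A loser in (R2) lies in neither $Q_1$ nor $Q_k$, so it is also a $2$-vertex of $G$. The edge of a slot charged by (R2) is owned by the charged piece or passes through it. The edge of a slot charged by (R1) is inner to no piece, is not owned by the charged piece, and has a real end in it. Hence no slot is charged twice.

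The \emph{balance} $t(Q_i)$ is $\kappa(Q_i,W_i)$, plus the number of new vertices of $Q_i$, minus the number of its charged slots. Let $T=t(Q_1)+\cdots+t(Q_k)$. The left side of (\ref{eq-redu}) equals $8|W|+n_2(G,W)+g(f)+T$. So (\ref{eq-redu}) is equivalent to
\begin{equation}\label{eq-goal}
g(f)+T\ge\kappa(G,W)\;.
\end{equation}

The first and the last non-empty piece are called \emph{extreme}.

\begin{lemma}\label{lemma-bal}
The following holds for an unblocked assignment.
\begin{itemize}
\item[(a)] Every piece $Q$ has $t(Q)\ge0$. If $Q$ is neither empty nor full and has an uncharged slot whose edge is owned by $Q$ or passes through $Q$, then $t(Q)\ge1$.
\item[(b)] Let $Q$ be extreme and not full. It has at most three charges, and those made by (R2) are on edges that it owns. If $Q$ is not a triangle, then $t(Q)\ge3$, and $t(Q)\ge5$ if $Q$ has a $1$-vertex and is not a claw. If $Q$ is a triangle, it has $q\le2$ charges, all made by (R2), and $t(Q)\ge4-q$.
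\item[(c)] If $W'\neq\emptyset$ and no extreme piece is full, then $T\ge4$. If, in addition, no extreme piece is a triangle, then $T\ge6$.
\item[(d)] If $Q_1$ is a triangle, then $k\ge2$ and its real vertices can be named $a,b,c$ so that $h=ab$, the edge $bc$ is fixed, and $a$ and $c$ are $2$-vertices of both $G'$ and $Q_1$. In particular, $b$ has at most one free edge in $G'$. The same holds for $Q_k$ and $h'$.
\item[(e)] If the first non-empty piece is full, then the three edges at its left virtual vertex start at three distinct $1$-vertices of $G'$. The symmetric statement holds for the last non-empty piece.
\end{itemize}
\end{lemma}

\begin{proof}
A piece that is a triangle has $K_4$ as its graph, and its free triangle avoids $h$ and $h'$. If $k=1$, this is impossible since $h$ and $h'$ are disjoint. So the free triangle contains a virtual vertex, which is new, and (d) follows.

For (a), a piece that is not empty, full or a triangle has bonus at least six and at most six slots. Let $Q$ be a triangle. At most four of its slots have an edge that is owned by $Q$ or passes through $Q$. A loser of $Q$ lies outside the free triangle and is adjacent to two virtual vertices. There is at most one such loser, and if it exists then $Q$ has two new vertices. So the balance is at least $3+1-4=0$, and at least one if one of these slots is uncharged.

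Suppose that all pieces to the left of $Q$ are empty. Then no slot at the left virtual vertex of $Q$ is charged, no loser of $Q$ has a free edge to that vertex, and every edge of $Q$ charged by (R2) is owned by $Q$. Together with the symmetric statement, this gives (b). It also shows that a piece which is the only non-empty one has no charge, and (c) follows.

For (e), let $Q_i$ be the piece. Every free edge at a vertex of $Y_{i-1}$ is owned by $Q_i$ or a later piece. So it belongs to $\delta(Y_{i-1})$, which is a matching.
\end{proof}

We record a fact that will be used several times. A loser in $Q_1$ or $Q_k$ loses only one edge, so it is a $1$-vertex of its piece. Hence, if such a piece has no $1$-vertex, all its charges are made by (R2).

\subsection{Plugs and sandwiches}

We next deal with two configurations in which full pieces cause problems. Both contain adjacent $3$-vertices, so $\kappa(G,W)\le8$ in this subsection.

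\begin{observation}\label{obs-pass}
Let $X=Y_j\cup\{w\}$. Let $\ell\neq f$ be an edge of $\delta(X)$ whose end outside $X$ is joined to $u$ by a path of fixed edges. Then $\ell$ passes through every full piece $Q_i$ with $i>j$.
\end{observation}

\begin{proof}
All edges of $G$ leaving $Y_i\cup\{w\}$ are free, so the path avoids this set.
\end{proof}

A \emph{plug} is a fragment $X$ with at least six vertices, all of them $3$-vertices, together with two edges $uw$ and $\ell=u^*w^*$ of $\delta(X)$ such that
\begin{itemize}
\item $w$ and $w^*$ are non-adjacent vertices of $X$,
\item $u$ and $u^*$ are joined by a path of fixed edges, and
\item $u$ is a $1$-vertex, or $u$ is a $2$-vertex whose other free edge leads to a $3$-vertex.
\end{itemize}

\begin{lemma}\label{lemma-plug}
In a plug, the edge $f=uw$ is a reduction.
\end{lemma}

\begin{proof}
Let $X=Y_j\cup\{w\}$ and fix an assignment. The pieces $Q_1,\ldots,Q_j$ are non-empty. By Observation~\ref{obs-pass}, a full piece $Q_i$ with $i>j$ owns $\ell$, and $\ell$ is then an edge of each of $Q_j,\ldots,Q_i$. So at most one of $Q_j,\ldots,Q_k$ is full, and the assignment is not blocked.

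If $u$ is a $1$-vertex, then $g(f)\ge8$ and we are done. Otherwise $g(f)=0$. The piece $Q_k$ then contains a $3$-vertex of $G$, so it is non-empty and $t(Q_k)\ge2$. It remains to show that $t(Q_1)+\cdots+t(Q_j)\ge6$.

The only possible losers in $Q_1,\ldots,Q_j$ are $y_1$ and $y_2$, and neither is $w^*$. Among these pieces, (R2) can charge only $Q_j$, and only when the next non-empty piece is full. In that case $\ell$ passes through this full piece and is owned by it, so the slots of $Q_j$ given by $\ell$ are uncharged. By Lemma~\ref{lemma-bal}(d), $Q_1$ is not a triangle.

Suppose that $j=1$. Then $Q_1$ has at least five inner free edges and at most two charges. If it has a $1$-vertex, then $t(Q_1)\ge8-2$. If it has none and is charged, then it does not own $\ell$, and both $w^*$ and the virtual vertex are new. So $t(Q_1)\ge6+2-2$. If it is not charged, then $t(Q_1)\ge6$.

Suppose that $j\ge2$. Then $Q_1$ has at most two charges, both made by (R1). If it is not a claw, then again $t(Q_1)\ge6$. If it is a claw, then $t(Q_1)\ge4$. Since each of $y_1$ and $y_2$ has an inner free edge, both are leaves of the claw and its center is real. Hence the graph of $Q_1$ is $K_4$, and $Q_1$ owns the edge from the center to the virtual vertex. So $Q_2$ is not full. It has at most two charges, and therefore $t(Q_2)\ge2$, even if it is a triangle.
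\end{proof}

A \emph{sandwich} consists of a free edge $f_0$ and two of its pieces $P$ and $P'$ such that
\begin{itemize}
\item each of $P$ and $P'$ has at least eight vertices, and all its edges are free in $G$,
\item $P$ and $P'$ have no edge in common, and
\item all edges of $G[M]$ are fixed, where $M$ is the set of real vertices of the pieces between $P$ and $P'$.
\end{itemize}
The roles of $P$ and $P'$ are interchangeable. Every blocked assignment yields a sandwich.

The vertices outside $M$ split into two fragments, $A$ on the side of $P$ and $B$ on the side of $P'$. We have $\delta(A)=\{f_0,\ell_1,\ell_2,\ell_3\}$ and $\delta(B)=\{f_0,r_1,r_2,r_3\}$, where the six edges $\ell_i$ and $r_i$ are free and form $\delta(M)$. Each vertex of $M$ meets at most two of them. So every component of $G[M]$ has at least two vertices and at least four edges leaving it. Hence $G[M]$ is connected.

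\begin{lemma}\label{lemma-sand}
Suppose that $(G,W)$ has a sandwich but no plug, and choose a sandwich with $|A|$ minimum. Then one of $\ell_1,\ell_2,\ell_3$ is a reduction, and it can be identified in polynomial time.
\end{lemma}

\begin{proof}
We first show that no edge passes through $P$; the same then holds for $P'$. Otherwise, the real vertices of $P$ form a fragment with at least six vertices, all of them $3$-vertices. Two of the edges $\ell_i$ end in this fragment, at non-adjacent vertices since $P$ is triangle-free. Each of their ends in $M$ is a $1$-vertex, or a $2$-vertex incident with one of the edges $r_i$. At most one $r_i$ passes through $P'$, and the others end at $3$-vertices. So there is a plug, a contradiction.

Write $\ell_i=z_iw_i$, where $z_i\in M$ and $w_i$ is a real vertex of $P$. Consider the edge $f=\ell_1$ with $u=z_1$ and $w=w_1$, and let $A=Y_j\cup\{w\}$. By Observation~\ref{obs-pass}, both $\ell_2$ and $\ell_3$ would pass through any full piece $Q_i$ with $i>j$, so there is no such piece. A blocked assignment would thus give a sandwich with a side properly contained in $A$. So no assignment for $\ell_1$ is blocked, and the same holds for $\ell_2$ and $\ell_3$.

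Suppose that some $z_i$, say $z_1$, is a $1$-vertex. The vertex $w_1$ has a real neighbor in $P$, which is a $3$-vertex. So $g(\ell_1)\ge6$, the piece $Q_1$ is non-empty, and $t(Q_1)\ge2$. This gives (\ref{eq-goal}).

Otherwise, each $z_i$ is a $2$-vertex, and we may assume that it is incident with $r_i$. Exactly three edges leave $M\setminus\{z_1,z_2,z_3\}$, so this set is a single vertex $s$. Since $P\neq K_{3,3}$, some $w_i$, say $w_1$, is adjacent to only one virtual vertex of $P$. Take $f=\ell_1$, and let $x$ be the end of $r_1$ in $B$. Then $x$, $y_1$ and $y_2$ are $3$-vertices. So $g(f)=0$, and $t(Q_1)\ge3$ by Lemma~\ref{lemma-bal}(b) and (d).

We claim that $j=k-1$. Otherwise, some fragment $X$ properly contains $A$ and avoids $z_1$. Since $\delta(X)$ is a matching, $X$ also avoids $s$ and $x$. So $\delta(X)$ contains $\ell_1$ and an edge of each of the paths $w_2z_2s$ and $w_3z_3s$. If $X$ meets $B$, then $\delta(X)$ also contains two edges of $G[B]$. If not, then $X$ contains $z_2$ or $z_3$, and $\delta(X)$ also contains $f_0$ and one of $r_2$ and $r_3$. In both cases $|\delta(X)|\ge5$, which proves the claim.

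Thus $Q_k$ contains all real vertices of $P'$, and it is neither a claw nor a triangle. If it has a $1$-vertex, then $t(Q_k)\ge5$. Otherwise, it is charged only by (R2). The slots given by $\ell_2$ and $\ell_3$ are then uncharged, because $w_2$ and $w_3$ are $3$-vertices. So again $t(Q_k)\ge5$, and $T\ge8$.
\end{proof}

We call a non-basic instance with $G$ prime \emph{clean} if it has neither a plug nor a sandwich. In a clean instance, no assignment for any free edge is blocked.

\section{Main result}\label{sec-proof}

We now find a reduction in every clean instance. In each of the following three lemmas, the choice of the edge depends only on $(G,W)$ and can be made in polynomial time.

\begin{lemma}\label{lemma-one}
Every clean instance with a $1$-vertex has a reduction.
\end{lemma}

\begin{proof}
Let $u$ be a $1$-vertex and let $f=uw$ be its free edge. If $w$ is not a $3$-vertex, then $g(f)\ge12$ and we are done. If $w$ is a $3$-vertex adjacent to another $3$-vertex, then $\kappa(G,W)=8$, $g(f)\ge6$ and $t(Q_1)\ge2$, and we are done again. So we can assume that
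\begin{itemize}
\item[$(*)$] the free edge of every $1$-vertex leads to a $3$-vertex that is adjacent to no $3$-vertex.
\end{itemize}
Take any such edge $f=uw$. Then $g(f)\ge4$, and $W'\neq\emptyset$ since the instance is not a claw.

We claim that no extreme piece is full. Suppose that $Q_i$ is a full extreme piece, and consider the three edges from Lemma~\ref{lemma-bal}(e). At least two of them end at real vertices of $Q_i$, and each such vertex is a $3$-vertex adjacent to a $3$-vertex. By $(*)$, the other ends of these edges are not $1$-vertices of $G$, although they are $1$-vertices of $G'$. So these ends are $y_1$ and $y_2$, and both are $2$-vertices of $G$. It follows that all pieces to the left of $Q_i$ are empty and that the third edge passes through $Q_i$.

All edges of $G[Y_{i-1}]$ are fixed. Five edges of $G$ leave $Y_{i-1}$, at most two at each vertex, so $G[Y_{i-1}]$ is connected. Therefore the real vertices of $Q_i$, together with the two edges joining them to $y_1$ and $y_2$, form a plug. This contradiction proves the claim.

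By Lemma~\ref{lemma-bal}(c), $T\ge4$, which suffices if $\kappa(G,W)=8$. Suppose that $\kappa(G,W)=10$; we need $T\ge6$. No two $3$-vertices are adjacent, so no piece is full. If only one piece is non-empty, then it has $|W|-3\ge4$ free edges. So it is not a triangle, and $T\ge6$.

Otherwise, there are two extreme pieces, and (R2) always charges to the right. So the first extreme piece has balance at least three. We are done unless the last one is a triangle. In that case, let (R2) always charge to the left instead. This does not change $T$, and Lemma~\ref{lemma-bal} remains valid by symmetry. The last extreme piece now has balance at least four and the first at least two.
\end{proof}

Call an instance \emph{alternating} if every free edge joins a $2$-vertex to a $3$-vertex.

\begin{lemma}\label{lemma-two}
Every clean instance that has no $1$-vertex and is not alternating has a reduction.
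\end{lemma}

\begin{proof}
Suppose first that $W=E(G)$, so the instance is full. Any edge $f$ has $g(f)=-6$. The pieces $Q_1$ and $Q_k$ are non-empty, and they are not triangles by Lemma~\ref{lemma-bal}(d). So $T\ge6$, as required. From now on $W\neq E(G)$ and $\kappa(G,W)=6$.

Suppose next that a free edge $f$ joins two $2$-vertices. Then $g(f)\ge2$. The free edges contain a cycle, of length at least four, so $W'\neq\emptyset$. The graph $G'$ has at most two $1$-vertices, so no extreme piece is full by Lemma~\ref{lemma-bal}(e). Hence $T\ge4$.

We can thus assume that no free edge joins two $2$-vertices. Since the instance is not alternating, two $3$-vertices are adjacent. The component of the graph $(V(G),W)$ containing them has a $2$-vertex, because $W\neq E(G)$. So some $3$-vertex $w$ is adjacent to a $2$-vertex $u$ and to a $3$-vertex $y_2$. Take $f=uw$, and let $ux$ be the other free edge at $u$. Then $x$ is a $3$-vertex, so both $Q_1$ and $Q_k$ are non-empty.

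We claim that $t(Q_k)\ge3$. By Lemma~\ref{lemma-bal}(b), only the case of a triangle needs attention. In the notation of Lemma~\ref{lemma-bal}(d), we then have $a=x$, and $c$ is a $2$-vertex of $G$. The edge from $c$ to the virtual vertex leads to a $3$-vertex of $G$, so its slot is uncharged. The claim follows.

If $y_1$ is a $3$-vertex, then $g(f)=0$ and $Q_1$ is not a triangle. So $T\ge6$, whether $k=1$ or $k\ge2$.

It remains to consider the case that $y_1$ is a $2$-vertex. Then $g(f)=-2$, and we need $T\ge8$. The vertex $y_1$ is the only $1$-vertex of $G'$; let $e$ be its free edge in $G'$. If $k=1$, then $T=\kappa(G',W')\ge8$, since $y_2$ is a $2$-vertex of $G'$ and so $(G',W')$ is not a claw. Let $k\ge2$. We distinguish three cases.
\begin{itemize}
\item \emph{$Q_1$ is neither a claw nor a triangle.} If $Q_1$ has a $1$-vertex, then $t(Q_1)\ge5$. Otherwise, $Q_1$ does not own $e$, and only edges owned by $Q_1$ are charged. The virtual vertex is then a $0$-vertex or a new $2$-vertex of $Q_1$. So $t(Q_1)\ge6$ or $t(Q_1)\ge6+1-2$. In all cases $T\ge5+3$.

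\item \emph{$Q_1$ is a claw.} Since $y_2$ has an inner free edge, it is a leaf and the center $c$ is real. Suppose that $y_1$ is not a leaf. Then $e\in\delta(Y_1)$. Each of the three leaves is virtual or a loser, and so accounts for another edge of $\delta(Y_1)$. This is impossible. Hence $y_1$ is a leaf, the graph of $Q_1$ is $K_4$, and $e=y_1c$.

The edge of $\delta(Y_1)$ at $y_1$ is fixed, the one at $c$ is owned by $Q_1$, and the one at $y_2$ is charged by (R1). Let $Q'$ be the next non-empty piece. Each edge that $Q'$ owns at its left virtual vertex starts at $y_2$ or at a loser in an empty piece. The other free edge of such a loser is owned by $Q_1$, so there is at most one such loser. Hence $Q'$ is not full, and (R2) does not charge $Q_1$. So $T\ge5+3$.

\item \emph{$Q_1$ is a triangle.} In the notation of Lemma~\ref{lemma-bal}(d), we have $b=y_1$ and $a=y_2$, and $c$ is a $2$-vertex of $G$. The edge $e$ belongs to $\delta(Y_1)$ and is not owned by $Q_1$, while the edge of $\delta(Y_1)$ at $c$ is owned by $Q_1$. Both edges lead to $3$-vertices of $G$. So both are incident with the left virtual vertex of the next non-empty piece $Q'$. Hence $Q'$ is not full, and $t(Q_1)\ge4$.

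The edge $e$ is owned by $Q'$ or passes through it. Its slot at the left virtual vertex of $Q'$ is uncharged, because $y_1$ is not a loser. If $Q'\neq Q_k$, then $T\ge4+1+3$ by Lemma~\ref{lemma-bal}(a). If $Q'=Q_k$ is not a triangle, then $t(Q_k)\ge6-2$. If $Q'=Q_k$ is a triangle, then $e$ ends at $x$, the piece has no charge, and $t(Q_k)\ge4$. So $T\ge8$.
\end{itemize}
This proves (\ref{eq-goal}) in all cases.
\end{proof}

\begin{lemma}\label{lemma-alt}
Every clean alternating instance has a reduction.
\end{lemma}

\begin{proof}
The number $|W|$ is divisible by six. Since the instance is not basic, $W$ does not form $K_{2,3}$. So $|W|\ge12$, and $G$ has at least ten vertices. Every free edge $f$ has $g(f)=-4$. If $f$ lies in the cut of no fragment, then $k=1$. In this case $(G',W')$ has a $1$-vertex, at least eight free edges and no adjacent $3$-vertices, so $T=10$ and $f$ is a reduction.

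Suppose, for a contradiction, that every free edge lies in the cut of a fragment. Let $A$ be a smallest fragment whose cut contains a free edge. Since there is no $1$-vertex and $\delta(A)$ is a matching, $G[A]$ contains a free edge. Let $e$ be any free edge of $G[A]$, and let $B$ be a fragment with $e\in\delta(B)$.

Since $\delta(A)$ and $\delta(B)$ are matchings, each of $A\cap B$ and $A\setminus B$ has at least two vertices. By the minimality of $A$, the sets $B\setminus A$ and $D=V(G)\setminus(A\cup B)$ are non-empty. The sizes of these four sets have the same parity, and
$$|\delta(A\cap B)|+|\delta(D)|\le8\qquad\text{and}\qquad|\delta(A\setminus B)|+|\delta(B\setminus A)|\le8\;.$$
If the sizes are odd, then at least five edges leave each of $A\cap B$ and $A\setminus B$. So $D$ and $B\setminus A$ are single vertices, which contradicts $|V(G)\setminus A|\ge4$. Hence the sizes are even, and all four cuts have exactly four edges. By the minimality of $A$, we get $|A\cap B|=|A\setminus B|=2$. So $G[A]$ is a cycle of length four, and $\delta(B)$ contains $e$ and the opposite edge of this cycle.

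The cycle contains a $3$-vertex, and thus two consecutive free edges. Let $B_1$ and $B_2$ be fragments for these two edges. As $\delta(B_i)$ is a matching, it contains no edge of $\delta(A)$. So $B_1$ and $B_2$ divide $V(G)\setminus A$ into four parts, each containing one neighbor of $A$. At most four edges join different parts, so the four cuts have at most $4+2\cdot4=12$ edges in total. Each part is therefore a single vertex, and $G$ has eight vertices, a contradiction.
\end{proof}

We can now prove the theorems.

\begin{proof}[Proof of Theorem~\ref{thm-prime}]
Basic instances are handled by Observation~\ref{obs-basic}. In any other instance, Lemmas~\ref{lemma-plug}--\ref{lemma-alt} provide a reduction $f$. It can be found in polynomial time, since fragments, plugs and sandwiches can be listed by inspecting all sets of four edges.

Let $Q$ be a largest piece of $G'$. We split off the other pieces one at a time by Lemma~\ref{lemma-glue}, working from both ends towards $Q$. The required sets $R_L$ come from at most eight recursive calls per piece. Finally, we make one recursive call on $Q$. This produces an assignment and a removable set $R'\subseteq W'$ of $G'$ with $30|R'|\ge\sum_i\tau(Q_i,W_i)$. By (\ref{eq-redu}), the set $R'\cup\{f\}$ is as required.

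To bound the running time, define the size of a graph as its number of vertices minus two. If $G$ has size $N$, then the sizes $N_i$ of the pieces sum to $N-2$, and $N_i\le N/2$ for every piece other than $Q$. Hence $8N_i^p\le N^{p-1}N_i$ for these pieces whenever $p\ge4$. By induction, if the running time on smaller graphs is at most $C$ times the $p$-th power of the size, the recursive calls take time at most $CN^{p-1}(N-2)$. For large enough constants $C$ and $p$, the remaining work takes time at most $2CN^{p-1}$. So the total is at most $CN^p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Suppose first that $G$ is cubic. If it has two vertices, remove any free edge. If it is prime, use Theorem~\ref{thm-prime} and the inequality $\tau(G,W)\ge8|W|$. Otherwise, choose a non-trivial $3$-edge-cut $\delta(X)$ with $X$ minimal. Contracting the complement of $X$ gives a prime graph $G_1$. Apply Lemma~\ref{lemma-glue} with the sets $R_L$ supplied by Theorem~\ref{thm-prime}, and continue with $G_2$. Each free edge is counted in exactly one of the two graphs, so the bound follows by induction.

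In general, replace each vertex of degree $d\ge4$ by a $3$-edge-connected cubic graph in which $d$ distinct edges are subdivided once. Attach the original edges to the subdividing vertices, and make all new edges fixed. The resulting cubic graph is $3$-edge-connected. Indeed, a cut with at most two edges cannot separate two original vertices of an inserted graph. Moving the subdividing vertices to the side of their inserted graph does not enlarge the cut, and it yields a cut of $G$. So one side consists of subdividing vertices only, but at least three edges leave any non-empty set of these. Finally, a set of free edges that is removable in the cubic graph is removable in $G$, because contraction preserves $2$-edge-connectivity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-three}]
Theorem~\ref{thm-main} with $W=E(G)$ leaves at most $\frac{11}{15}\cdot\frac{3n}{2}=\frac{11n}{10}$ edges. The cut relaxation has value $n$, and the Petersen graph needs $11$ edges.
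\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-two}]
If $G$ is $3$-edge-connected, apply Theorem~\ref{thm-three} and note that $11n/10\le(7n-8)/6$ for $n\ge20$. Otherwise, split $G$ repeatedly along $2$-edge-cuts. Each time, delete the two edges of the cut and, on each side, join their ends by a new fixed edge. We end with $k\ge2$ cubic $3$-edge-connected graphs, in which all original edges are regarded as free. Each of these graphs has at least one fixed edge, and there are at most $2k-2$ fixed edges in total. The union of removable sets of free edges of these graphs is removable in $G$.

Consider one of the graphs, with $m$ vertices and $r\ge1$ fixed edges. We claim that it has a removable set of at least $(m-2r+4)/3$ free edges. Theorem~\ref{thm-main} gives $\lceil\frac{4}{15}(\frac{3m}{2}-r)\rceil$ edges, which suffices if $m+6r\ge20$. For $r=2$ and $m=2,4,6$, it gives $1,2,2$ edges, and for $r=1$ and $m=4,6,10,12$, it gives $2,3,4,5$ edges. All these values suffice. The case $r=1$ and $m=2$ does not occur, since $G$ is simple.

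In the remaining case $r=1$ and $m=8$, we need four edges. If the graph is prime, then $\tau=88+2+6>90$, and Theorem~\ref{thm-prime} applies. Otherwise, Lemma~\ref{lemma-glue} splits it into graphs on four and six vertices with $a\le6$ and $11-a\le9$ free edges. For $2\le a\le6$, we have $\lceil4a/15\rceil+\lceil4(11-a)/15\rceil\ge4$. This proves the claim.

Summing over the $k$ graphs, we remove at least $(n-2(2k-2)+4k)/3=(n+4)/3$ edges. At most $(7n-8)/6$ edges remain.
\end{proof}

\section{Lower bounds}\label{sec-lb}

We finish with two constructions. The first shows that Theorems~\ref{thm-main} and~\ref{thm-three} cannot be improved for large graphs.

\begin{proposition}\label{prop-pet}
There are infinitely many $3$-edge-connected cubic graphs $G$ in which every $2$-edge-connected spanning subgraph has at least $\frac{11}{15}|E(G)|=\frac{11}{10}|V(G)|$ edges.
\end{proposition}

\begin{proof}
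Take a $3$-edge-connected cubic bipartite graph. Replace each vertex of one color class by a copy of the Petersen graph with one vertex deleted. The resulting graph $G$ is cubic and $3$-edge-connected. Each copy is incident with $15$ edges, and these sets partition $E(G)$.

Let $H$ be a $2$-edge-connected spanning subgraph of $G$. Identifying all vertices outside one copy turns $H$ into a $2$-edge-connected spanning subgraph of the Petersen graph. Since the Petersen graph is not Hamiltonian, $H$ contains at least $11$ of the $15$ edges.
\end{proof}

The second construction starts from the subcubic graphs used in~\cite{DKM} as lower bounds for graphic TSP. A \emph{diamond} is the graph $K_4$ with one edge removed.

\begin{proposition}\label{prop-diam}
For every $n\ge14$ with $n\equiv2\pmod 6$, there is a simple $2$-connected cubic $n$-vertex graph in which every $2$-edge-connected spanning subgraph has at least $(7n-8)/6$ edges.
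\end{proposition}

\begin{proof}
Start with $K_{2,3}$, and repeat the following step $q$ times: replace a vertex of degree two by a cycle of length four, attached at two opposite vertices. The resulting graph has $3q+5$ vertices, $q+3$ of them of degree two. It has $4q+6$ edges, each contained in a $2$-edge-cut.

Now replace every vertex of degree two by a diamond, attached at its two vertices of degree two. This gives a simple $2$-connected cubic graph with $n=6q+14$ vertices. A $2$-edge-connected spanning subgraph contains all $4q+6$ edges outside the diamonds. As its minimum degree is at least two, it also contains at least three edges of each diamond. So it has at least $7q+15=(7n-8)/6$ edges.
\end{proof}

\end{document}
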